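\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\Of}{\mathcal{O}_f}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{A short proof of the symmetric zero-error capacity\\
of the binary adder channel with complete feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Florin, Ho and Jiang proved that the average zero-error capacity of the binary
adder channel with complete feedback is $\rho = h(1/2-\delta) \approx 0.78974$,
where $h$ is the binary entropy function and $\delta = 1/(2\log_2(2+\sqrt3))$.
We give a short, elementary proof that does not use Dueck's characterization of
the capacity region. The lower bound comes from an explicit code. The upper
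bound comes from an adversary argument, which shows that every zero-error code
of length $n$ has at most $2^{2n\rho}$ message pairs. We also recover the
asymptotic number of adaptive quantitative tests needed to find two defectives.
\end{abstract}

\section{Introduction}

In the binary adder channel, two senders transmit one bit each and the receiver
sees the integer sum of the two bits. Under \emph{complete feedback} the senders
see this sum as well. A code of length $n$ therefore works as follows. Sender
$i \in \{1,2\}$ holds a message $w_i$ from a set of size $M_i$, and at time
$k = 1, \dots, n$ transmits a bit
\[
  x_{ik} = e_{ik}(w_i, y_1, \dots, y_{k-1}),
  \quad\text{where } y_j = x_{1j} + x_{2j} \in \{0,1,2\}.
\]
The encoding functions $e_{ik}$ form an $(M_1, M_2, n)$ \emph{uniquely decodable
code} if different message pairs $(w_1, w_2)$ always lead to different output
sequences $(y_1, \dots, y_n)$. The \emph{zero-error capacity region} $\Of$ is the
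closure of the set of pairs $(R_1, R_2)$ of nonnegative reals for which a
$(\lceil 2^{nR_1}\rceil, \lceil 2^{nR_2}\rceil, n)$ uniquely decodable code
exists for all large $n$. The \emph{average zero-error capacity} is
\[
  R(\Of) := \sup\bigl\{\tfrac12(R_1+R_2) \colon (R_1, R_2) \in \Of\bigr\}.
\]

Dueck~\cite{Due85} described $\Of$ in terms of an auxiliary random variable and
an infinite family of entropy inequalities. From this description
Belokopytov~\cite{Bel89} obtained $R(\Of) \ge 0.78974$, while the work of
Willems~\cite{Wil84} on vanishing error gives $R(\Of) \le 0.79113$. Jiang,
Polyanskii and Vorobyev~\cite{JPV19} gave an explicit scheme of rate $0.77291$
and conjectured that Belokopytov's bound is sharp. The conjecture was proved by
Florin, Ho and Jiang. Logarithms are to base $2$ throughout, and
$h(p) := -p\log p - (1-p)\log(1-p)$.

\begin{theorem}[Florin, Ho and Jiang~\cite{FHJ22}] \label{thm:main}
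Let $\delta := 1/(2\log(2+\sqrt3))$ and
$\rho := h(1/2-\delta) \approx 0.78974$. Then $(\rho,\rho) \in \Of$ and
$R(\Of) = \rho$.
\end{theorem}

The proof in \cite{FHJ22}, which is the only earlier one we know of, relies on
Dueck's theorem for both bounds. For the upper bound it reduces Dueck's
inequalities to a single one, by showing that a certain fixed-point equation has
a unique solution. It then classifies the maximum points of a Lagrangian in
arbitrarily many variables.

We prove Theorem~\ref{thm:main} directly from the definition of a code. The
lower bound rests on one weighted count, and the upper bound on minimizing one
explicit function of one variable. No coding theorem and no numerical
computation is needed.

The channel is closely tied to quantitative group testing. Suppose that exactly
two of $n$ elements are defective, and that a test reports how many defectives
lie in a chosen subset. Let $t(n)$ be the least number of adaptively chosen
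tests that always suffices to find both. Early work on this problem includes
that of Aigner~\cite{Aig86} and Hao~\cite{Hao90}, and
Karpelevitch~\cite{Kar26} recently determined the largest $n$ with
$t(n) \le k$ for each $k \le 10$. We recover the asymptotic formula of
\cite{FHJ22}, with a lower bound valid for every $n \ge 2$.

\begin{corollary} \label{cor:testing}
We have $t(n) \ge (\log\lfloor n^2/4\rfloor)/(2\rho)$ for all $n \ge 2$, and
$t(n) \sim (\log n)/\rho \approx 1.26624\log n$ as $n \to \infty$.
\end{corollary}

\section{Proof ideas} \label{sec:ideas}

We write $\bar p := 1-p$, and we fix
\[
  r := 2+\sqrt3, \qquad a := 1/2+\delta, \qquad \bar a = 1/2-\delta.
\]
Thus $\rho = h(a) = h(\bar a)$. Both halves of the proof turn on the identities
\begin{equation} \label{eqn:constants}
  r + r^{-1} = 4, \qquad r^{2\delta} = 2.
\end{equation}

The first half is a construction.

\begin{theorem} \label{thm:lower}
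There are $(M, M, n)$ uniquely decodable codes with
$\log M \ge n\rho - O(\sqrt n\log n)$ as $n \to \infty$.
\end{theorem}

The senders work in blocks of length $m$ and keep the receiver's list of
candidates at size at most $2^m$. The true candidate then has an $m$-bit label
that both senders know. In the next block each sender adds this label, modulo
$2$, to a fresh word of low Hamming weight.

Resolving one block during the next goes back to Cover and Leung~\cite{CL81},
and our way of maintaining a bounded list follows \cite[Section~3]{JPV19}. The
choice of inputs mirrors the distribution behind Belokopytov's bound, as
presented in \cite[Section~4]{FHJ22}. What we add is that the whole cube
$\{0,1\}^m$ can serve as the set of labels. This makes random coding
unnecessary and reduces the analysis to a few lines.

The second half is a converse with no error term.

\begin{theorem} \label{thm:upper}
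Every $(M_1, M_2, n)$ uniquely decodable code satisfies
$M_1M_2 \le 2^{2n\rho}$.
\end{theorem}

The message pairs consistent with the outputs so far form a disjoint union of
rectangles $A \times B$. This is familiar from Aigner's formulation of the
problem as a search on graphs~\cite{Aig86}; see also \cite[Section~2]{Kar26}. We
give such a union the weight $\sum(\abs{A}\abs{B})^\theta$, and let an adversary
always choose the output that leaves the most weight, in the manner of
Berlekamp's volume argument~\cite{Ber64}. With $\theta = 1$ this yields only the
counting bound $M_1M_2 \le 3^n$. A larger exponent records that one big
rectangle is harder to resolve than many small ones, and a suitable
$\theta \approx 1.1255$ gives the sharp bound.

The inequality behind this, Lemma~\ref{lem:split}, resembles the two-point case
of Borell's reverse hypercontractive inequality~\cite{Bor82}. We arrived at it
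by passing from the Lagrangian of \cite{FHJ22} to a dual form without entropies,
a known device in that subject~\cite{Kam15}. In particular, our constants
$\theta$ and $\kappa$ correspond to the constants $\lambda = 1/(2\theta)$ and
$x_1 = \kappa/(\kappa+2)$ of \cite{FHJ22}. None of these results is used in the
proofs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0 \le R < \rho$. By Theorem~\ref{thm:lower}, after discarding surplus
messages, there is a $(\lceil 2^{nR}\rceil, \lceil 2^{nR}\rceil, n)$ uniquely
decodable code for all large $n$. As $\Of$ is closed, $(\rho,\rho) \in \Of$. By
Theorem~\ref{thm:upper}, $\Of$ lies in the closed half-plane
$R_1 + R_2 \le 2\rho$.
\end{proof}

Section~\ref{sec:testing} deduces Corollary~\ref{cor:testing}.
Sections~\ref{sec:lower} and~\ref{sec:upper}, which are independent of each
other, prove Theorems~\ref{thm:lower} and~\ref{thm:upper}.
Section~\ref{sec:open} poses a question about the error term.

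\section{Application to quantitative group testing} \label{sec:testing}

The reduction is standard (see \cite{Hao90} and \cite[Section~3]{FHJ22}), and we
include it for completeness. Suppose that two disjoint sets of sizes $M_1$ and
$M_2$ contain one defective each. Regard the defectives as the two messages, and
let a sender transmit $1$ exactly when its message belongs to the tested subset.
The result of the test is then the channel output. So a strategy that finds both
defectives with $k$ tests is the same thing as an $(M_1, M_2, k)$ uniquely
decodable code.

\begin{proof}[Proof of Corollary~\ref{cor:testing}]
Split the $n$ elements into parts of sizes $\lfloor n/2\rfloor$ and
$\lceil n/2\rceil$. Any strategy must handle the case of one defective in each
part, so Theorem~\ref{thm:upper} gives
$\lfloor n^2/4\rfloor \le 2^{2\rho\,t(n)}$.

For the other direction, fix $0 < R < \rho$. By Theorem~\ref{thm:lower} there is
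a constant $K$ such that, for every $s \ge 0$, two disjoint sets of size at most
$2^s$ with one defective each can be resolved with at most $s/R + K$ tests. Name
the $n$ elements by distinct binary strings of length
$\ell := \lceil\log n\rceil$. For $j = 1, 2, \dots$, test the elements whose
$j$th bit is $1$, and stop at the first $j$ for which the result is $1$. The
earlier results reveal the first $j-1$ bits, which the defectives share. We
therefore know two disjoint sets of size at most $2^{\ell-j}$ with one defective
each. Since $R < 1$, the total number of tests is at most
$j + (\ell-j)/R + K \le \ell/R + K$. Hence
$\limsup t(n)/\log n \le 1/R$, and we let $R \to \rho$.
\end{proof}

\section{Lower bound on \texorpdfstring{$R(\Of)$}{R(Of)}} \label{sec:lower}

For binary words, $\abs{c}$ denotes the Hamming weight, $\oplus$ denotes
coordinatewise addition modulo $2$, and $+$ denotes coordinatewise addition of
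integers. Fix a positive integer $m$, and let
\[
  C := \{c \in \{0,1\}^m \colon \abs{c} \le \bar a m\}.
\]

\begin{lemma} \label{lem:count}
For every $y \in \{0,1,2\}^m$, at most $2^m$ triples
$(u, c_1, c_2) \in \{0,1\}^m \times C \times C$ satisfy
\begin{equation} \label{eqn:block}
  (u \oplus c_1) + (u \oplus c_2) = y.
\end{equation}
\end{lemma}

\begin{proof}
Consider all solutions of \eqref{eqn:block} with $u, c_1, c_2 \in \{0,1\}^m$,
and give each the mass $r^{-\abs{c_1}-\abs{c_2}}$. The total mass is a product
over the coordinates. If $y_k \in \{0,2\}$, then $c_{1k} = c_{2k}$ and their
common value determines $u_k$, so the $k$th factor is $1 + r^{-2}$. If
$y_k = 1$, then $c_{1k} \ne c_{2k}$ and $u_k$ is free, so the $k$th factor is
$4/r$. By \eqref{eqn:constants} these two numbers are equal, and the total mass
is $(4/r)^m$.

A solution with $c_1, c_2 \in C$ has mass at least
$r^{-2\bar a m} = (r^{2\delta}/r)^m = (2/r)^m$. Hence there are at most $2^m$
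such solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For each $b \ge 1$ we construct a $(\abs{C}^b, \abs{C}^b, (b+1)m)$ uniquely
decodable code. A message is a sequence of $b$ words from $C$. Call the first
$j$ words of both messages, taken together, the \emph{$j$-prefix}. We define the
code in blocks of $m$ channel uses, so that after $j \le b$ blocks the following
hold.
\begin{enumerate}
\item[(a)] The outputs so far depend only on the $j$-prefix, and both senders
know the $j$-prefix.
\item[(b)] The list $L_j$ of all $j$-prefixes that would produce these outputs
has at most $2^m$ members.
\end{enumerate}
Both statements are trivial for $j = 0$.

Suppose that they hold for $j$. The list $L_j$ is determined by the outputs, so
the senders and the receiver all know it. By (b) they can label its members with
distinct words of $\{0,1\}^m$, say in lexicographic order. By (a) both senders
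know the label $u$ of the true $j$-prefix.

If $j < b$, then in block $j+1$ sender $i$ transmits $u \oplus c_i$, where $c_i$
is word $j+1$ of its message. Let $y$ be the output of this block. Each sender
subtracts its own input from $y$ and adds $u$ modulo $2$, and so learns the
other sender's word. This gives (a) for $j+1$. A member of $L_{j+1}$ is
specified by the label of its $j$-prefix and its two new words, and these form a
solution of \eqref{eqn:block}. So Lemma~\ref{lem:count} gives (b) for $j+1$.

If $j = b$, then in one last block the first sender transmits $u$ and the second
transmits zeros. The receiver learns $u$, and hence both messages.

Finally, the standard bound $\binom{m}{k} \ge 2^{mh(k/m)}/(m+1)$ with
$k = \lfloor \bar a m\rfloor$ gives $\log\abs{C} \ge m\rho - O(\log m)$. Given
$n \ge 4$, take $m = \lfloor\sqrt n\rfloor$ and $b = m-1$, and pad the code with
zeros to length $n$. Then
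$\log \abs{C}^b \ge (m-1)(m\rho - O(\log m)) = n\rho - O(\sqrt n\log n)$.
\end{proof}

\section{Upper bound on \texorpdfstring{$R(\Of)$}{R(Of)}} \label{sec:upper}

Define $\theta$ by
\begin{equation} \label{eqn:theta}
  (a/\bar a)^\theta = r.
\end{equation}
We first check that $\theta > 1$. By convexity, $2^x < 2+x$ for $0 \le x < 2$.
Hence $2^{\sqrt3} < r = 2^{1/(2\delta)}$, that is, $2\delta < 1/\sqrt3$. It
follows that $1 < a/\bar a < (\sqrt3+1)/(\sqrt3-1) = r$, as required.

The next lemma controls the weight of the four pieces of a rectangle whose sides
are cut in proportions $p : \bar p$ and $q : \bar q$.

\begin{lemma} \label{lem:split}
There is a constant $\kappa > 1$ such that, for all $p, q \in [0,1]$,
\[
  F(p,q) := (pq)^\theta
  + \kappa\bigl((p\bar q)^\theta + (\bar p q)^\theta\bigr)
  + (\bar p\bar q)^\theta \ge (\kappa+2)\,2^{-2\theta\rho}.
\]
\end{lemma}

\begin{proof}
Put $\gamma := 2\theta - 1 > 1$ and $g(s) := \sinh(\gamma s)/\sinh s$ for
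$s > 0$. Clearly $g > 1$. Since $\tanh$ is strictly concave on $[0,\infty)$, we
have $\tanh(\gamma s) < \gamma\tanh s$, so
$g'(s)/g(s) = \gamma/\tanh(\gamma s) - 1/\tanh s > 0$. Thus $g$ is increasing.
Define $s_0 > 0$ by $e^{2s_0} = a/\bar a$, and take $\kappa := g(s_0) > 1$.

Expanding both sides verifies the identity
\[
  F(p,q)^2 - F(p,p)F(q,q)
  = (\kappa^2-1)\bigl((p\bar q)^\theta - (\bar p q)^\theta\bigr)^2.
\]
The right side is nonnegative; this is an instance of the reverse
Cauchy--Schwarz inequality for Lorentzian forms. As $F \ge 0$, it is enough to
prove the lemma for $p = q$. By continuity and the symmetry
$p \leftrightarrow \bar p$, we may also assume that $1/2 < p < 1$.

Write $p/\bar p = e^{2s}$ with $s > 0$, so that $p = e^s/(2\cosh s)$ and
$\bar p = e^{-s}/(2\cosh s)$. Then
\[
  F(p,p) = \frac{2(\cosh(2\theta s) + \kappa)}{(2\cosh s)^{2\theta}} =: f(s).
\]
Using
$\sinh(2\theta s)\cosh s - \cosh(2\theta s)\sinh s = \sinh(\gamma s)$, we find
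\[
  f'(s) = \frac{8\theta\sinh s}{(2\cosh s)^{2\theta+1}}\,
  \bigl(g(s) - \kappa\bigr).
\]
This is negative for $s < s_0$ and positive for $s > s_0$. So the minimum is
attained at $s = s_0$, that is, at $p = a$. By \eqref{eqn:theta} and
\eqref{eqn:constants},
\[
  F(a,a) = (a\bar a)^\theta(r + r^{-1} + 2\kappa)
  = (\kappa+2)\cdot 2(a\bar a)^\theta
\]
and
\[
  2^{-2\theta\rho} = (a^a\bar a^{\bar a})^{2\theta}
  = (a\bar a)^\theta(a/\bar a)^{2\delta\theta}
  = (a\bar a)^\theta r^{2\delta} = 2(a\bar a)^\theta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix an $(M_1, M_2, n)$ uniquely decodable code, and let $0 \le k \le n$. For a
sequence $\sigma = ((x_{1j}, x_{2j}))_{j=1}^k$ of pairs of bits, write
$\sigma \to y$ if $y = (x_{1j}+x_{2j})_{j=1}^k$. With this $y$, define
\begin{align*}
  A_\sigma &:= \{w_1 \colon e_{1j}(w_1, y_1, \dots, y_{j-1}) = x_{1j}
  \text{ for all } j \le k\}, \\
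  B_\sigma &:= \{w_2 \colon e_{2j}(w_2, y_1, \dots, y_{j-1}) = x_{2j}
  \text{ for all } j \le k\}.
\end{align*}
By induction on $k$, a message pair produces the inputs $\sigma$ if and only if
it lies in $A_\sigma \times B_\sigma$. So the pairs that produce the outputs $y$
form the disjoint union of the rectangles $A_\sigma \times B_\sigma$ with
$\sigma \to y$. Set
\[
  \Phi(y) := \sum_{\sigma \to y} (\abs{A_\sigma}\abs{B_\sigma})^\theta,
\]
where empty rectangles are omitted. For the empty sequence $y$ we have
$\Phi(y) = (M_1M_2)^\theta$. For $y$ of length $n$, unique decodability gives
$\Phi(y) \le 1$.

Let $y$ have length $k < n$, and let $\sigma \to y$. The next bit of the first
sender partitions $A_\sigma$ into sets $A_\sigma^0$ and $A_\sigma^1$. Likewise,
the next bit of the second sender partitions $B_\sigma$ into $B_\sigma^0$ and
$B_\sigma^1$. Appending $(i,j)$ to $\sigma$ gives the rectangle
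$A_\sigma^i \times B_\sigma^j$ and appends $i+j$ to $y$. Put
$p_\sigma := \abs{A_\sigma^0}/\abs{A_\sigma}$ and
$q_\sigma := \abs{B_\sigma^0}/\abs{B_\sigma}$. By Lemma~\ref{lem:split},
\[
  \Phi(y,0) + \kappa\,\Phi(y,1) + \Phi(y,2)
  = \sum_{\sigma \to y}(\abs{A_\sigma}\abs{B_\sigma})^\theta
    F(p_\sigma, q_\sigma)
  \ge (\kappa+2)\,2^{-2\theta\rho}\,\Phi(y).
\]
Hence $\Phi(y,z) \ge 2^{-2\theta\rho}\Phi(y)$ for some $z \in \{0,1,2\}$.
Starting from the empty sequence and choosing such a $z$ at each of $n$ steps,
we reach a sequence $y$ of length $n$ with
\[
  1 \ge \Phi(y) \ge 2^{-2\theta\rho n}(M_1M_2)^\theta.
\]
Taking $\theta$th roots gives $M_1M_2 \le 2^{2n\rho}$.
\end{proof}

\section{An open problem} \label{sec:open}

We have treated only the symmetric rate point, and not the conjecture on
weighted capacities in \cite[Section~8]{FHJ22}. Even at the symmetric point a
gap remains at finite length. Let $M(n)$ be the largest $M$ for which an
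$(M, M, n)$ uniquely decodable code exists. Theorems~\ref{thm:lower}
and~\ref{thm:upper} show that
\[
  0 \le n\rho - \log M(n) \le O(\sqrt n\log n).
\]

\begin{problem}
Determine the order of growth of $n\rho - \log M(n)$.
\end{problem}

\end{document}
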